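\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NK}{\mathcal{N}_{\mathcal{K}}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[A projection argument for supercritical problems]{A projection argument for supercritical elliptic problems in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Boscaggin, Colasuonno, Noris and Weth on positive solutions of
\[ -\Delta u+u=a(x)u^{p-1} \]
outside a ball, with $p$ possibly supercritical. The solution minimizes the energy on the Nehari set of a cone of angularly monotone functions. We show that the $L^2$-projection onto the monotone functions does not increase the $H^1$-norm. The equation then follows from H\"older's inequality, without critical point theory, elliptic regularity or an auxiliary linear problem. We also recover the multiplicity theorem and the existence theorem in nonradial domains of the same authors.
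\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Dirichlet problem
\begin{equation}\label{P}
\begin{cases}
-\Delta u+u=a(x)u^{p-1}\qquad&\text{in }A,\\
u>0&\text{in }A,\\
u\in H^1_0(A),
\end{cases}
\end{equation}
where $A:=\{x\in\R^N:\,|x|>R\}$, $N\ge3$, $R>0$ and $p>2$. The exponent may exceed the Sobolev critical one, so compactness can be lost by concentration as well as by escape to infinity. Boscaggin, Colasuonno, Noris and Weth \cite{BCNW} ruled out both possibilities by working in a cone of symmetric functions that are monotone in an angular variable. Our purpose is to prove their results by simpler means.

Monotonicity constraints were used for supercritical Neumann problems by Serra and Tilli \cite{ST}. Cones of angularly monotone functions were applied to annuli and to bounded domains of double revolution in \cite{BCNW0,CM1,CM2}. More recently, they have served to treat exponential nonlinearities \cite{BCNS}, the H\'enon equation \cite{GG,Le} and nodal solutions \cite{KMM}.

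The statements require some notation. Fix $m\in\{2,\dots,N-1\}$, write $x=(y,z)\in\R^m\times\R^{N-m}$, and define $r=|x|$ and $\theta\in[0,\pi/2]$ by
\[
|y|=r\cos\theta,\qquad |z|=r\sin\theta .
\]
Functions are extended by zero to $\R^N$ and are identified if they agree almost everywhere. Let $\M$ be the set of measurable functions $u(x)=\mathfrak u(r,\theta)\ge0$ such that $\mathfrak u(r,\cdot)$ is nonincreasing for a.e.\ $r$, and let
\[
\K:=\M\cap H^1_0(A).
\]
On the weight we assume
\begin{equation}\label{eq:a}
a\in\M\cap L^\infty(A),\qquad a\not\equiv0 .
\end{equation}
If $u=\mathfrak u(r,\theta)$ belongs to $W^{1,1}_{\rm loc}(A)$, then $\mathfrak u(r,\cdot)$ is locally absolutely continuous in $(0,\pi/2)$ for a.e.\ $r$, and monotonicity amounts to $\mathfrak u_\theta\le0$ a.e. Thus $\K$ is the cone of \cite{BCNW}. Assumption \eqref{eq:a} is weaker than the one made there, which also requires $|\nabla a|\in L^2(A)$.

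We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the usual scalar product and norm of $H^1$, and we set
\[
[u]:=\Big(\int_A a|u|^p\,dx\Big)^{1/p},\qquad I(u):=\frac12\|u\|^2-\frac1p[u]^p .
\]
The Nehari set of the cone and its level are
\[
\NK:=\{u\in\K\setminus\{0\}:\ \|u\|^2=[u]^p\},\qquad c_I:=\inf_{\NK}I .
\]
Finally, $2^*_n:=2n/(n-2)$ for $n\ge3$, and $2^*_2:=\infty$. Solutions are meant in the weak sense. The following statement contains the main result of \cite{BCNW}, namely its Theorem 1.1.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:a} and $2<p<2^*_{N-m+1}$. Then $c_I$ is positive and attained, and every $u\in\NK$ with $I(u)=c_I$ solves \eqref{P}.
\end{theorem}

The delicate point is that an arbitrary variation of a function in $\K$ leaves the cone. In \cite{BCNW} this is handled by showing that $\K$ is invariant under the map $u\mapsto(-\Delta+1)^{-1}(au^{p-1})$. That step involves global elliptic regularity, differentiation of the linear equation in $\theta$, a maximum principle with a singular potential, and an approximation by problems with bounded data. The solution is then produced by an abstract theorem of Cowan and Moameni \cite{CM2}, which rests on Szulkin's nonsmooth critical point theory \cite{Sz}.

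The closest later works are those of Gladiali and Grossi \cite{GG} and of Le \cite{Le} on the H\'enon equation. They minimize a Rayleigh quotient directly on the cone, and they obtain the invariance by polarization and by differentiation along a rotation field, respectively. They use the cone with $m=N-1$, and it is noted in \cite{GG} that polarization applies to the other values of $m$ as well.

We too minimize directly, but we do not study the linear problem at all. Instead, on each sphere we replace a test function $\varphi$ by the nonnegative, nonincreasing function of $\theta$ that is nearest to it in $L^2$. The resulting function $\varphi^*\in\K$ satisfies
\begin{equation}\label{eq:star}
\|\varphi^*\|\le\|\varphi\|,\qquad
\int h\varphi\,dx\le\int h\varphi^*\,dx\quad\text{for all }h\in\M\cap L^1_{\rm loc}(\R^N).
\end{equation}
In other words, $\varphi^*$ does for $\K$ what the positive part $\varphi^+$ does for the cone of nonnegative functions. The proof of \eqref{eq:star} reduces to an elementary lemma on functions of one variable, and the equation follows from \eqref{eq:star} through the single chain of inequalities \eqref{eq:chain}.

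The one-dimensional projection is classical. It is the isotonic regression of statistics, see \cite{GJ} for its continuous version, and for nonnegative functions it is Halperin's level function \cite{Ha}. It is also known that a semigroup preserves a closed convex set precisely when the projection onto that set does not increase the associated energy \cite{Br1,Ou}. This principle suggested \eqref{eq:star}, although we do not invoke it. To our knowledge, the projection has not been used for problems like \eqref{P} before.

The compactness argument is shortened as well. The reduction of dimension in \cite[Lemma 2.4]{BCNW}, which follows \cite{CM1}, yields a decay estimate in the spirit of Strauss and Lions \cite{St,Li} once a different power of $|y|$ is used. This estimate replaces Lemmas 2.4--2.6 and Propositions 2.7--2.8 of \cite{BCNW}, together with the compactness theorem for group actions on which they rely.

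The same approach gives the other results of \cite{BCNW}. The next one is \cite[Theorem 1.2]{BCNW}, with the condition on $R$ written in an equivalent form.

\begin{theorem}\label{thm:rad}
Let $a$ be radial and satisfy \eqref{eq:a}. Let $n\in\{2,\dots,N-1\}$, $2<p<2^*_n$, and suppose that
\begin{equation}\label{eq:break}
(p-2)\Big[\Big(\frac{N-2}{2}\Big)^2+R^2\Big]\ge2N .
\end{equation}
Then \eqref{P} has one radial and $n-1$ nonradial solutions, no two of which differ by an orthogonal change of variables.
\end{theorem}

If $p\ge2+8N/(N-2)^2$, then \eqref{eq:break} holds for every $R>0$; this gives \cite[Corollary 1.3]{BCNW}.

Lastly, consider a domain $\Omega\subset A$ such that
\begin{equation}\label{eq:Omega}
x\in\Omega,\quad |x'|=|x|,\quad\theta(x')\le\theta(x)\qquad\Longrightarrow\qquad x'\in\Omega .
\end{equation}
For $m=N-1$ this condition appears in \cite{GG}. No regularity of $\partial\Omega$ is assumed.

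\begin{theorem}\label{thm:nonrad}
If $\Omega\subset A$ is a domain satisfying \eqref{eq:Omega}, then Theorem \ref{thm:main} remains true when $A$ is replaced by $\Omega$ in \eqref{P}, in \eqref{eq:a} and in the definitions of $\K$ and $I$.
\end{theorem}

Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}, which uses only textbook results. Theorem \ref{thm:rad} is proved in Section \ref{sec:rad}. In Section \ref{sec:nonrad} we prove Theorem \ref{thm:nonrad} and check that it covers \cite[Theorem 1.4]{BCNW}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Polar coordinates}
Let $\omega_k$ be the measure of $\Sph^k$, with $\omega_0=2$, and let
\[
\mu(\theta):=\omega_{m-1}\,\omega_{N-m-1}(\cos\theta)^{m-1}(\sin\theta)^{N-m-1}.
\]
For $u=\mathfrak u(r,\theta)$ we have
\begin{equation}\label{eq:polar}
\int_A u\,dx=\int_R^\infty\!\!\int_0^{\pi/2}\mathfrak u\,\mu\,d\theta\;r^{N-1}dr,
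\qquad |\nabla u|^2=\mathfrak u_r^2+\frac{\mathfrak u_\theta^2}{r^2}.
\end{equation}
We write $L^2_\mu:=L^2((0,\pi/2),\mu\,d\theta)$, with norm $|\cdot|_\mu$. The nonnegative, nonincreasing functions form a closed convex cone $M\subset L^2_\mu$.

\subsection{Decay and compactness}
If $u_j\in\K$ and $u_j\to u$ in $H^1$, then $u=\mathfrak u(r,\theta)$ and, along a subsequence, $\mathfrak u_j(r,\cdot)\to\mathfrak u(r,\cdot)$ in $L^2_\mu$ for a.e.\ $r$. Hence the convex cone $\K$ is closed, and therefore weakly closed.

\begin{lemma}\label{lem:compact}
Let $2<q<2^*_{N-m+1}$. There is $C=C(N,m,q,R)$ such that
\begin{equation}\label{eq:tail}
\int_{|x|>\rho}u^q\,dx\le C\rho^{-(m-1)(q-2)/2}\,\|u\|^q\qquad\text{for all }u\in\K,\ \rho\ge R .
\end{equation}
Moreover, if $u_j\in\K$ and $u_j\rightharpoonup u$ in $H^1$, then $u_j\to u$ in $L^q$.
\end{lemma}

\begin{proof}
By monotonicity, the $\mu$-mean of $\mathfrak u(r,\cdot)^q$ over $(0,\pi/2)$ is at most its $\mu$-mean over $(0,\pi/3)$, where $|y|>r/2$. Hence
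\[
\int_{|x|>\rho}u^q\,dx\le C\int_{|y|>\rho/2}u^q\,dx .
\]
Write $u(x)=\tilde u(s,z)$ with $s=|y|$, and consider $U:=s^{(m-1)/2}\tilde u$ on the half-space $H:=\{s>\rho/2\}\subset\R^{N-m+1}$. There
\[
|\nabla U|\le s^{(m-1)/2}\Big(|\nabla\tilde u|+\frac{m-1}{R}\,\tilde u\Big),
\]
so $\|U\|_{H^1(H)}\le C\|u\|$. The Sobolev inequality in $H$, whose constant does not depend on $\rho$, now gives
\[
\int_{|y|>\rho/2}u^q\,dx=\omega_{m-1}\int_H s^{-(m-1)(q-2)/2}\,U^q\,ds\,dz\le C\rho^{-(m-1)(q-2)/2}\|u\|^q .
\]
This proves \eqref{eq:tail}.

Let $u_j\rightharpoonup u$, so that $u\in\K$. By \eqref{eq:tail} with $\rho=R$, the sequence is bounded in $L^{\bar q}$ for some $\bar q>q$. On every ball it converges in $L^2$ by Rellich's theorem, hence in $L^q$ by interpolation. Outside a large ball the $L^q$-norms of $u_j$ and $u$ are uniformly small by \eqref{eq:tail}, because $m\ge2$ and $q>2$.
\end{proof}

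\subsection{Projection onto the monotone functions}
For $f\in L^2_\mu$ let $f^*$ be the unique point of $M$ nearest to $f$. As for any closed convex set in a Hilbert space, the map $f\mapsto f^*$ is $1$-Lipschitz and $\int(f-f^*)(v-f^*)\mu\,d\theta\le0$ for all $v\in M$, see \cite[Section 5.1]{Br2}. Since $0^*=0$, and since we may take $v=f^*+h$ with $h\in M$, we have
\begin{gather}
|f^*|_\mu\le|f|_\mu,\qquad |f_1^*-f_2^*|_\mu\le|f_1-f_2|_\mu,\label{eq:contr}\\
\int_0^{\pi/2}hf\mu\,d\theta\le\int_0^{\pi/2}hf^*\mu\,d\theta\qquad\text{for all }h\in M.\label{eq:pair}
\end{gather}
We need only one further property.

\begin{lemma}\label{lem:1d}
If $f\in C^1([0,\pi/2])$, then $f^*$ is Lipschitz and $|(f^*)'|\le|f'|$ a.e.
\end{lemma}

\begin{proof}
Choose a nonincreasing representative of $f^*$ and fix $0<\alpha<\beta<\pi/2$. Let $c$ and $d$ be the points of the interval $[f^*(\beta),f^*(\alpha)]$ nearest to $\min_{[\alpha,\beta]}f$ and to $\max_{[\alpha,\beta]}f$, respectively. Then $0\le d-c\le\int_\alpha^\beta|f'|\,d\theta$, and the function
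\[
v:=\begin{cases}\min\{\max\{f^*,c\},d\}\quad&\text{in }(\alpha,\beta),\\ f^*&\text{elsewhere}\end{cases}
\]
belongs to $M$. If $f^*>d$ at a point of $(\alpha,\beta)$, then $d<f^*(\alpha)$, which forces $d\ge\max_{[\alpha,\beta]}f$; thus $f\le v<f^*$ at that point. Likewise, $f^*<v\le f$ at the points of $(\alpha,\beta)$ where $f^*<c$. So $|f-v|\le|f-f^*|$ everywhere, and $v=f^*$ a.e.\ by uniqueness of the nearest point. Since $f^*$ is monotone, it follows that $c\le f^*\le d$ throughout $(\alpha,\beta)$. Therefore
\[
0\le f^*(\theta_1)-f^*(\theta_2)\le\int_\alpha^\beta|f'|\,d\theta\qquad\text{whenever }\alpha<\theta_1<\theta_2<\beta .
\]
Letting $\alpha\uparrow\theta_1$ and $\beta\downarrow\theta_2$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:star}
For every $\varphi\in C_c^\infty(A)$ there is $\varphi^*\in\K$ satisfying \eqref{eq:star}.
\end{proposition}

\begin{proof}
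Averaging $\varphi$ over $O(m)\times O(N-m)$ does not increase $\|\varphi\|$ and does not change $\int h\varphi\,dx$. We may thus assume that $\varphi=f(r,\theta)$, where $f(r,\theta)=\varphi(r\cos\theta\,e_1+r\sin\theta\,e_N)$ is smooth. Define
\[
f^*(r,\cdot):=\big(f(r,\cdot)\big)^*,\qquad \varphi^*(x):=f^*(r,\theta).
\]
By \eqref{eq:contr}, the curve $r\mapsto f^*(r,\cdot)\in L^2_\mu$ is continuous and compactly supported in $(R,\infty)$. So $\varphi^*$ belongs to $\M$ and has compact support in $A$. Also by \eqref{eq:contr}, $\|\varphi^*\|_{L^2}\le\|\varphi\|_{L^2}$.

Now regard $\varphi^*$ as a function on $(R,\infty)\times\Sph^{N-1}$. By the second inequality in \eqref{eq:contr}, its difference quotients in $r$ are no larger in $L^2(A)$ than those of $\varphi$. Hence the weak derivative $\partial_r\varphi^*$ exists, and $\|\partial_r\varphi^*\|_{L^2}\le\|\partial_r\varphi\|_{L^2}$. Since $\theta$ is Lipschitz on $\Sph^{N-1}$, Lemma \ref{lem:1d} shows that $\varphi^*$ is Lipschitz in the spherical variable, with spherical gradient of length $|f^*_\theta|\le|f_\theta|$ a.e. These three bounds give $\varphi^*\in H^1_0(A)$ and $\|\varphi^*\|\le\|\varphi\|$.

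The second inequality in \eqref{eq:star} follows for bounded $h$ by integrating \eqref{eq:pair} against $r^{N-1}dr$. For general $h$, apply it to $\min\{h,k\}$ and let $k\to\infty$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:main}}\label{sec:end}
Let $S:=\sup\{[v]:\,v\in\K,\ \|v\|\le1\}$, so that
\begin{equation}\label{eq:S}
[v]\le S\|v\|\qquad\text{for all }v\in\K .
\end{equation}
By Lemma \ref{lem:compact} and the weak closedness of $\K$, the supremum is finite and attained. It is positive, since $\int a\varphi^*dx\ge\int a\varphi\,dx>0$ for a suitable $\varphi\in C_c^\infty(A)$. For $v\in\NK$ we have $\|v\|^2=[v]^p\le S^p\|v\|^p$, and so
\[
I(v)=\Big(\frac12-\frac1p\Big)\|v\|^2\ge\Big(\frac12-\frac1p\Big)S^{-2p/(p-2)},
\]
with equality if and only if $[v]=S\|v\|$. A maximizer for $S$ has a positive multiple in $\NK$. Hence $c_I$ equals the right-hand side, is positive, and is attained.

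Let $u\in\NK$ be any minimizer. From $[u]=S\|u\|$ and $[u]^p=\|u\|^2$ we get $S[u]^{p-1}=\|u\|$. The function $h:=au^{p-1}$ belongs to $\M\cap L^{p/(p-1)}$. For $\varphi\in C_c^\infty(A)$, Proposition \ref{prop:star}, H\"older's inequality and \eqref{eq:S} give
\begin{equation}\label{eq:chain}
\int_A h\varphi\,dx\le\int_A h\varphi^*dx\le[u]^{p-1}[\varphi^*]\le S[u]^{p-1}\|\varphi^*\|\le\|u\|\,\|\varphi\| .
\end{equation}
By density,\footnote{If $0\le w\in H^1_0\cap L^p$ and $\varphi_j\in C_c^\infty$ tend to $w$ in $H^1$ and a.e., then the functions $\min\{w,\varphi_j^+\}$ have compact support and tend to $w$ in both norms. It remains to mollify them. This works in any open set.} the inequality $\int_A h\varphi\,dx\le\|u\|\|\varphi\|$ holds for all $\varphi\in H^1_0(A)\cap L^p(A)$. It is an equality for $\varphi=u$. Thus, for each such $\varphi$, the function
\[
\tau\mapsto\|u\|\,\|u+\tau\varphi\|-\int_A h\,(u+\tau\varphi)\,dx,\qquad\tau\in\R,
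\]
has a minimum at $\tau=0$. Its derivative vanishes there, that is,
\begin{equation}\label{eq:weak}
\langle u,\varphi\rangle=\int_A au^{p-1}\varphi\,dx .
\end{equation}
By Fatou's lemma, the bound $\int_A h|\varphi|\,dx\le\|u\|\|\varphi\|$ passes to all $\varphi\in H^1_0(A)$, and then so does \eqref{eq:weak}.

Finally, $u$ is a nontrivial, nonnegative weak supersolution of $-\Delta+1$ in the connected set $A$. Hence $u>0$ by the strong maximum principle \cite[Theorems 8.18 and 8.19]{GT}. \qed

\section{Radial weights}\label{sec:rad}

In this section $a$ is radial, and we write $\K_m$ for the cone associated with $m$. Let
\[
\eta:=\kappa\Big(\cos^2\theta-\frac mN\Big),
\]
where $\kappa>0$ is chosen so that $\eta^2$ has mean $1$ on $\Sph^{N-1}$. This function is strictly decreasing in $\theta$. On $\Sph^{N-1}$ it agrees with the harmonic quadratic polynomial $\kappa(|y|^2-\frac mN|x|^2)$. Hence $\eta$ has mean $0$, and $|\nabla_{\Sph^{N-1}}\eta|^2$ has mean $2N$. The variation $\eta u$ and the use of Hardy's inequality below are taken from \cite[Lemma 3.1]{BCNW}.

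\begin{proposition}\label{prop:nonradial}
If $2<p<2^*_{N-m+1}$ and \eqref{eq:break} holds, then no minimizer of $I$ on $\mathcal N_{\K_m}$ is radial.
\end{proposition}

\begin{proof}
Suppose that $u$ is a radial minimizer. For small $\tau>0$ the function $u_\tau:=(1+\tau\eta)u$ belongs to $\K_m$, and separation of variables gives
\[
\|u_\tau\|^2=(1+\tau^2)\|u\|^2+2N\tau^2\int_A\frac{u^2}{|x|^2}\,dx,\qquad
[u_\tau]^2=\big(1+(p-1)\tau^2+o(\tau^2)\big)[u]^2 .
\]
Since $[u_\tau]\le S\|u_\tau\|$ and $[u]=S\|u\|$, comparing the terms of order $\tau^2$ yields
\[
(p-2)\|u\|^2\le2N\int_A\frac{u^2}{|x|^2}\,dx .
\]
On the other hand, by Hardy's inequality and because $|x|>R$ in $A$,
\[
\|u\|^2>\Big[\Big(\frac{N-2}{2}\Big)^2+R^2\Big]\int_A\frac{u^2}{|x|^2}\,dx .
\]
Together these contradict \eqref{eq:break}.
\end{proof}

To distinguish the solutions, we recover $m$ from a nonradial element of $\K_m$.

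\begin{lemma}\label{lem:m}
If $u\in\K_m$ is nonradial, then the largest eigenvalue of the matrix $B(u):=\big(\int_A u^2x_ix_j|x|^{-2}dx\big)_{i,j}$ has multiplicity $m$.
\end{lemma}

\begin{proof}
By symmetry, $B(u)=\operatorname{diag}(\lambda\,\mathrm{Id}_m,\lambda'\,\mathrm{Id}_{N-m})$, and therefore
\[
\int_A u^2\eta\,dx=\kappa\,\frac{m(N-m)}{N}\,(\lambda-\lambda').
\]
Let $\theta_0\in(0,\pi/2)$ be the zero of $\eta$. For a.e.\ $r$,
\[
\int_0^{\pi/2}\mathfrak u(r,\theta)^2\,\eta\mu\,d\theta=\int_0^{\pi/2}\big(\mathfrak u(r,\theta)^2-\mathfrak u(r,\theta_0)^2\big)\,\eta\mu\,d\theta .
\]
The last integrand is nonnegative, and it vanishes a.e.\ only if $\mathfrak u(r,\cdot)$ is constant. As $u$ is nonradial, we conclude that $\lambda>\lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rad}]
For each of the $n-1$ values $m\in\{N-n+1,\dots,N-1\}$ we have $p<2^*_n\le2^*_{N-m+1}$. Theorem \ref{thm:main} and Proposition \ref{prop:nonradial} thus provide a nonradial solution in $\K_m$. An orthogonal change of variables replaces $B(u)$ by a conjugate matrix, so these solutions are pairwise nonequivalent by Lemma \ref{lem:m}.

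The existence of a radial solution is classical \cite{St}. It also follows by repeating Subsection \ref{sec:end} in the closed subcone of $\K_{N-1}$ formed by the radial functions, with $\varphi^*$ replaced by the positive part of the spherical mean of $\varphi$.
\end{proof}

\section{Nonradial domains}\label{sec:nonrad}

\begin{proof}[Proof of Theorem \ref{thm:nonrad}]
The cone $\M\cap H^1_0(\Omega)$ is a closed subcone of $\M\cap H^1_0(A)$, so Lemma \ref{lem:compact} applies to it. Subsection \ref{sec:end} then carries over unchanged, provided that $\varphi^*\in H^1_0(\Omega)$ for every $\varphi\in C_c^\infty(\Omega)$.

By \eqref{eq:Omega}, $\Omega$ is invariant under $O(m)\times O(N-m)$, so after averaging we may assume that $\varphi$ is invariant too. If $f\in L^2_\mu$ vanishes on an interval $(\beta,\pi/2)$, then so does $f^*$, because $f^*\mathbf 1_{(0,\beta)}\in M$ is at least as near to $f$. Hence $\varphi^*$ vanishes outside the compact set
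\[
\{x':\ |x'|=|x|\text{ and }\theta(x')\le\theta(x)\text{ for some }x\in\operatorname{supp}\varphi\}.
\]
This set lies in $\Omega$ by \eqref{eq:Omega}, and so $\varphi^*\in H^1_0(\Omega)$.
\end{proof}

The domains of \cite[Theorem 1.4]{BCNW} have the form $\Omega=\{F>0\}$, where $F(x)=|y|^2+g(|z|^2)$ and $g\in C^2([0,\infty))$ satisfies $g(0)<0$ and $0<\inf g'\le\sup g'\le1$. Since $F(0)<0$, we have $\Omega\subset A$ for small $R$. Since $F$ increases along rays and tends to infinity with $|x|$, the set $\Omega$ is connected. On the sphere of radius $r$ we have $F=r^2-|z|^2+g(|z|^2)$, which is nonincreasing in $\theta$, so \eqref{eq:Omega} holds. In particular, a nonnegative weight $a=\mathfrak a(r,\theta)\in W^{1,1}_{\rm loc}(\Omega)$ with $\mathfrak a_\theta\le0$ belongs to $\M$ after extension by zero. Theorem \ref{thm:nonrad} therefore contains that result.

\end{document}
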